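\documentclass[a4paper,10pt]{amsart}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3.2cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{conj}{Conjecture}
\renewcommand{\theconj}{\Alph{conj}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\AR}{\mathcal{AR}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ord}{\operatorname{ord}}

\title[Average rank and root number bias]{Average rank and root number bias for quadratic twists ordered by their lowest point}
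\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11D45, 11G05, 11G40, 11G50}

\begin{document}

\begin{abstract}
We order the quadratic twists of an elliptic curve $E$ over $\Q$ by the least canonical height of a rational point of infinite order. We count them asymptotically and show that their root numbers have an explicit mean $\beta_E$, so that their average analytic rank is asymptotically at least $(3+\beta_E)/2$. We prove that $\beta_E \neq 0$ whenever $8$ does not divide the conductor, and that the numbers $\beta_E$ are dense in $[-1,1]$. This disproves a conjecture of Le Boudec under the Parity Conjecture, and its analogues for analytic ranks and Selmer coranks unconditionally.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix integers $A$ and $B$ with $\Delta = -16(4A^3+27B^2) \neq 0$, put $f(x) = x^3+Ax+B$, and consider the elliptic curves
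\begin{equation*}
E : y^2 = f(x), \qquad E_d : dy^2 = f(x).
\end{equation*}
We write $\rank E_d(\Q)$, $\rank_{\an} E_d(\Q)$ and $\omega(E_d)$ for the algebraic rank, the analytic rank and the root number of $E_d$. By the Parity Conjecture we mean the equality $(-1)^{\rank E_d(\Q)} = \omega(E_d)$. Implied constants may depend on $A$, $B$ and on an arbitrarily small $\varepsilon > 0$.

When the twists are ordered by $|d|$, Goldfeld's Conjecture predicts that the ranks $0$ and $1$ each have density $1/2$. Smith \cite{Smith} has proved this for $2^\infty$-Selmer coranks, and a proof for analytic ranks is given in the recent preprint \cite{OpenAI}. Le Boudec \cite{LB} has proposed another ordering. Let $\log \eta_d(A,B)$ be the least canonical height of a point of infinite order in $E_d(\Q)$, with $\eta_d(A,B) = \infty$ if there is no such point. Set
\begin{equation*}
\cH(Y) = \{ d \in \Z \text{ squarefree}, \ \eta_d(A,B) \leq Y \},
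\end{equation*}
and let $\AR_{\an}(Y)$ and $\AR(Y)$ be the averages of $\rank_{\an} E_d(\Q)$ and $\rank E_d(\Q)$ over this finite set. Building on the work of Gouv\^ea and Mazur \cite{GM}, he has shown that $\# \cH(Y) \asymp Y^4$ and that
\begin{equation}
\label{LB bound}
\liminf_{Y \to \infty} \AR_{\an}(Y) > 1.
\end{equation}
Petit \cite{Petit2} has obtained the analogue of \eqref{LB bound} for the twists with a point of almost minimal height, and Naccarato \cite{Naccarato} has used the same construction to find, under the Generalized Riemann Hypothesis, infinitely many twists of analytic rank $2$ or $4$. Expecting $\omega(E_d)$ to be equidistributed over $\cH(Y)$, Le Boudec has predicted that the average rank is $3/2$, and more precisely the following.

\begin{conj}[{\cite[Conjecture 1]{LB}}]
\label{Conjecture LB}
For $\iota \in \{1,2\}$, the proportion of $d \in \cH(Y)$ with $\rank E_d(\Q) = \iota$ tends to $1/2$.
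\end{conj}

In this article we determine the distribution of $\omega(E_d)$ over $\cH(Y)$ for every curve $E$. To describe it, we introduce
\begin{align*}
Q(u,v) & = u(v^3+Au^2v+Bu^3), \\
\Phi(u,v) & = \left( 4Q(u,v), \ v^4-2Au^2v^2-8Bu^3v+A^2u^4 \right),
\end{align*}
so that $\Phi$ is the duplication map in the coordinate $x = v/u$. For each place $p \leq \infty$, we let $\| \cdot \|_p$ be the maximum norm and we set
\begin{equation*}
G_p(u,v) = \lim_{n \to \infty} \| \Phi^n(u,v) \|_p^{1/4^n}, \qquad g_p(x) = G_p(1,x).
\end{equation*}
For $\delta \in \Q_p^\times$, we let $\theta_p(\delta) = (\delta,-1)_p \, \omega_p(E_\delta)$ be the product of the Hilbert symbol and the local root number. With $\D x$ the usual Haar measure, we define
\begin{equation*}
\sigma_p = \int_{\Q_p} \frac{\D x}{g_p(x)^2}, \qquad
\beta_p = \frac1{\sigma_p} \int_{\Q_p} \frac{\theta_p(f(x))}{g_p(x)^2} \, \D x, \qquad
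\beta_E = \prod_{p \leq \infty} \beta_p.
\end{equation*}
We will see that $\beta_p = 1$ for the primes $p \nmid \Delta$, and that $-1 < \beta_E < 1$. Our first result replaces \eqref{LB bound} by the bound which we expect to be optimal.

\begin{theorem}
\label{Theorem Rank}
For every curve $E$,
\begin{equation*}
\liminf_{Y \to \infty} \AR_{\an}(Y) \geq \frac{3+\beta_E}{2}.
\end{equation*}
Under the Parity Conjecture, the same is true of $\AR(Y)$.
\end{theorem}

It is a consequence of the following asymptotic formula.

\begin{theorem}
\label{Theorem Count}
For $\nu \in \{-1,1\}$,
\begin{equation*}
\# \{ d \in \cH(Y), \ \omega(E_d) = \nu \} = \frac{1+\nu \beta_E}{2} \, c_E Y^4 + O(Y^{4-1/7}),
\end{equation*}
where
\begin{equation*}
c_E = \frac{3 \sigma_\infty}{\pi^2 \, \# E(\Q)[2]} \prod_{p \mid \Delta} \frac{p \, \sigma_p}{p+1}.
\end{equation*}
\end{theorem}

Thus $\# \cH(Y) \sim c_E Y^4$, and the root numbers are equidistributed exactly when $\beta_E = 0$. This turns out to be decided at the prime $2$ alone, and it never happens for a semistable curve.

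\begin{theorem}
\label{Theorem Bias}
We have $\beta_E = 0$ if and only if $\beta_2 = 0$. This is the case if $j(E) = 1728$. On the other hand, $\beta_E \neq 0$ as soon as some quadratic twist of $E$ has conductor not divisible by $8$.
\end{theorem}

The bias can be almost total, in either direction.

\begin{theorem}
\label{Theorem Dense}
As $E$ varies, the numbers $\beta_E$ are dense in $[-1,1]$. Moreover, let $j(E) = a^2+1728$, where $a$ is a positive integer tending to infinity. Then $\beta_E \to 1$ along $a \equiv -1 \pmod{12}$, and $\beta_E \to -1$ along $a \equiv 1 \pmod{12}$.
\end{theorem}

In particular, for any $\varepsilon > 0$ there are curves for which, unconditionally,
\begin{equation*}
\liminf_{Y \to \infty} \AR_{\an}(Y) > 2 - \varepsilon.
\end{equation*}
For a typical curve the bias is small. If an odd prime $p$ divides the denominator of $j(E)$ exactly once, then $|\beta_E| < 3/\sqrt{p}$ by Lemma \ref{Lemma Tate}. For $p \geq 5$, this is a condition on $(A,B)$ modulo $p^2$ of density $(p-1)^2/p^3$. The sum of these densities diverges, so Theorem \ref{Theorem Rank} gives the lower bound $3/2 - \varepsilon$ for a set of pairs $(A,B)$ of density $1$.

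For Conjecture \ref{Conjecture LB}, we obtain the following.

\begin{corollary}
\label{Corollary}
Suppose that $\beta_E \neq 0$, for instance that $8$ does not divide the conductor of $E$.
\begin{enumerate}
\item The analogues of Conjecture \ref{Conjecture LB} for the analytic rank, and for the $\ell^\infty$-Selmer corank at any prime $\ell$, are false.
\item The Parity Conjecture implies that Conjecture \ref{Conjecture LB} is false. More precisely, if Conjecture \ref{Conjecture LB} holds for $E$, then for a proportion at least $|\beta_E|/2 + o(1)$ of $d \in \cH(Y)$, the Parity Conjecture fails for $E_d$ and $\Sha(E_d)[\ell^\infty]$ is infinite for every prime $\ell$.
\end{enumerate}
\end{corollary}

That root numbers can be biased in a family of twists by the values of a polynomial goes back to Rohrlich \cite{Rohrlich}. Rizzo \cite{Rizzo} has obtained a dense set of averages by varying the polynomial, and Helfgott \cite{Helfgott} has expressed such averages in terms of local integrals. In our problem the polynomial is imposed by the curve, the height is the canonical one, and each twist must be counted only once. We count points as in the works of Schanuel and Peyre \cite{Peyre}. To pass from points to twists, we use a lattice argument in the style of Greaves \cite{Greaves} and, as in \cite{LB}, a theorem of Heath-Brown \cite{HB} on quartic surfaces. The link between the lines on these surfaces and $2$-torsion points already appears in the work of Petit \cite{Petit1}. Theorems \ref{Theorem Bias} and \ref{Theorem Dense} rest on an evaluation of the local integrals, by theta series at the real place and by irrationality arguments at the primes.

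We prove no matching upper bound in Theorem \ref{Theorem Rank}, and our statements about algebraic ranks remain conditional. The principle behind Conjecture \ref{Conjecture LB}, that ranks are usually as small as the known point and the root number allow, now leads to the following corrected form.

\begin{conjecture}
\label{Conjecture new}
For $\iota \in \{1,2\}$, the proportion of $d \in \cH(Y)$ with $\rank E_d(\Q) = \iota$ tends to $(1+(-1)^\iota \beta_E)/2$.
\end{conjecture}

Koymans and Smith \cite[Theorem 1.4]{KS} have shown that the rank of $E_{Q(u,v)}$ has bounded exponential moments over boxes. Its second moment over $\cH(Y)$ is therefore bounded, and Conjecture \ref{Conjecture new} implies that $\AR(Y)$ tends to $(3+\beta_E)/2$.

\section{Preliminaries}
\label{Section Preliminaries}

We first collect standard facts about heights and root numbers. We then prove two counting lemmas and three lemmas on the factors $\beta_p$.

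Let $h$ be the logarithmic Weil height on $\PP^1(\Q)$. The canonical height is normalized by
\begin{equation*}
\hat{h}_{E_d}(P) = \frac1{2} \lim_{n \to \infty} 4^{-n} h(x(2^nP)).
\end{equation*}
A rational number $x = v/u$ with $f(x) \neq 0$ is the abscissa of a rational point $P$ on exactly one twist $E_d$ with $d$ squarefree, namely $d = d(x)$, the squarefree part of $Q(u,v)$. We put
\begin{equation*}
\hat{H}(x) = \exp ( 2 \hat{h}_{E_d}(P) ) = \prod_{p \leq \infty} G_p(u,v).
\end{equation*}
For coprime $u$ and $v$ we have $\hat{H}(x) \asymp \max\{|u|,|v|\}$. In particular, only finitely many $x$ come from torsion points. If $\cX(Z)$ denotes the set of $x$ with $1 < \hat{H}(x) \leq Z$, then
\begin{equation}
\label{image}
\cH(Y) = \{ d(x), \ x \in \cX(Y^2) \}.
\end{equation}

The function $g_p$ is defined on $\overline{\Q}_p$. It satisfies $g_p(x) \asymp \max\{1,|x|_p\}$ and
\begin{equation}
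\label{duplication}
g_p(x(P))^4 = |\psi(x(P))|_p \, g_p(x(2P)),
\end{equation}
where $\psi = 4f$. Thus $\frac12 \log g_p(x(P)) - \frac1{12} \log |\Delta|_p$ is the N\'eron local height of \cite[Chapter VI]{Silverman}. In terms of the invariant differential $\varpi = \D x/\sqrt{\psi(x)}$, the identity \eqref{duplication} gives the equality of measures
\begin{equation}
\label{measure}
g_p(x)^{-2} \, \D x = g_p(x(2P))^{-1/2} \, |\varpi|_p.
\end{equation}
The word \emph{mass} will always refer to this measure.

These definitions apply to any Weierstrass equation, with
\begin{equation*}
\psi(x) = 4x^3+b_2x^2+2b_4x+b_6, \qquad x(2P) = \frac{x^4-b_4x^2-2b_6x-b_8}{\psi(x)}.
\end{equation*}
A change of coordinates $x = s^2x'+r$ over $\overline{\Q}_p$ divides $g_p$ by $|s|_p^2$. Hence $\beta_p$ can be computed on any equation of $E$ over $\Q_p$, and
\begin{equation}
\label{twist}
\beta_p(E_\delta) = (\delta,-1)_p \, \beta_p(E).
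\end{equation}

We recall the explicit formulas for $g_p$ from \cite[Theorems VI.3.4, VI.4.1 and VI.4.2]{Silverman}. On an equation with good reduction, $g_p(x) = \max\{1,|x|_p\}$. On the Tate curve $\overline{\Q}_p^\times/q^{\Z}$, with $n = \ord_p q$, we have $\varpi = \D w/w$ and
\begin{equation}
\label{Tate w}
g_p(x(w))^{-1/2} = |1-w|_p \, p^{i(n-i)/(2n)} \qquad (0 \leq i = \ord_p w < n).
\end{equation}
Up to sign, every point has $0 \leq i \leq n/2$. The series defining $x(w)$ shows that $|x(w)|_p = |1-w|_p^{-2}$ if $i = 0$, that $\ord_p x(w) = i$ if $0 < i < n/2$, and that $\ord_p x(w) \geq n/2$ if $i = n/2$. Therefore
\begin{equation}
\label{Tate x}
g_p(x) =
\begin{cases}
|x|_p & \text{if } |x|_p \geq 1, \\
p^{-i(n-i)/n}, \text{ where } i = \min\{\ord_p x, n/2\}, & \text{if } |x|_p < 1.
\end{cases}
\end{equation}
Any curve has an equation of one of these two kinds over a finite extension of $\Q_p$, so $G_p$ is locally constant on $\Q_p^2 \smallsetminus \{0\}$.

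At the real place, let $\Lambda$ be the period lattice of $\varpi$, so that $x = \wp(z)$, and set $\kappa(z) = g_\infty(\wp(z))^{-1/2}$. Let $\Omega_+$ and $i\Omega_-$ generate $\Lambda \cap \R$ and $\Lambda \cap i\R$, with $\Omega_\pm > 0$, and let $t = \Omega_-/\Omega_+$. Then $\Lambda = \Omega_+(\Z+\tau\Z)$, where $\tau = it$ if $\Delta > 0$ and $\tau = (1+it)/2$ if $\Delta < 0$. The number $q = e^{2\pi i \tau}$ is real, and
\begin{equation}
\label{kappa}
\kappa(\Omega_+ z) = 2 \left| \frac{q}{\Delta} \right|^{1/12} e^{-\pi (\Im z)^2/\Im \tau} \, |\sin \pi z| \prod_{n \geq 1} \left| (1-q^ne^{2\pi iz})(1-q^ne^{-2\pi iz}) \right|.
\end{equation}

Finally, we need the following values of local root numbers, taken from \cite[Propositions 1, 2 and 3]{Rohrlich} and, for (R4) with $p=3$, from \cite[Theorem 1.1]{Kobayashi}.
\begin{itemize}
\item[(R1)] We have $\theta_\infty(\delta) = -\operatorname{sgn} \delta$. If $E$ has good reduction at $p$, then $\theta_p(\delta) = 1$ for all $\delta$.
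\item[(R2)] If $E$ is a Tate curve over $\Q_p$, then $\theta_p(\delta) = -1$ if and only if $\delta$ is a square.
\item[(R3)] If $p \geq 5$, the reduction is potentially good and $e = 12/\gcd(12,\ord_p \Delta)$, then $\omega_p(E)$ equals $1$, $(\frac{-1}{p})$ or $(\frac{-3}{p})$ when $e = 1$, $e \in \{2,6\}$ or $e = 3$ respectively.
\item[(R4)] If $p$ is odd and $E$ has type $\mathrm{III}$ or $\mathrm{III}^*$, then $\omega_p(E) = (\frac{-2}{p})$.
\end{itemize}
By (R1) and Hilbert reciprocity,
\begin{equation}
\label{root number}
\omega(E_d) = \theta_\infty(d) \prod_{p \mid \Delta} \theta_p(d).
\end{equation}

We begin by counting abscissas.

\begin{lemma}
\label{Lemma X}
For $\nu \in \{-1,1\}$,
\begin{equation*}
\# \{ x \in \cX(Z), \ \omega(E_{d(x)}) = \nu \} = \frac{1+\nu\beta_E}{2} \, \# E(\Q)[2] \, c_E Z^2 + O(Z^{1+\varepsilon}).
\end{equation*}
\end{lemma}

\begin{proof}
Let $p \mid \Delta$. We represent points of $\PP^1(\Q_p)$ by primitive vectors of $\Z_p^2$, and we call disc of level $k$ a fibre of the reduction to $\PP^1(\Z/p^k\Z)$. Fix $k_0 \geq 3$ such that $G_p$ is constant on the discs of level $k_0$. As $Q$ has simple roots, the set where $\ord_p Q = e$ is a union of $O(1)$ discs of level $e+k_0$, and the square class of $Q$ is constant on each of them. Letting $e$ vary, we obtain a partition of the set where $Q \neq 0$.

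Choose for each $p \mid \Delta$ a disc $D_p$ of this partition, of level $k_p$, and choose a sign $s$. By \eqref{root number}, the root number is constant on the set of $x$ which lie in every $D_p$ and satisfy $sf(x) > 0$. Those with $\hat{H}(x) \leq Z$ correspond to the coprime pairs in $L \cap T\mathcal{R}$. Here $L \subset \Z^2$ is a lattice with cyclic quotient of order $m = \prod p^{k_p}$, we have $T = Z/\prod G_p(D_p) \asymp Z$, and
\begin{equation*}
\mathcal{R} = \{ (u,v) \in \R^2, \ u > 0, \ sQ(u,v) > 0, \ G_\infty(u,v) \leq 1 \}.
\end{equation*}
This bounded region has area $\frac12 \int_{sf>0} g_\infty(x)^{-2} \, \D x$. Its boundary consists of segments and of arcs $(\kappa(z)^2, \kappa(z)^2 \wp(z))$, where $z$ runs over finitely many segments. These parametrizations are smooth by \eqref{kappa}. Hence a lattice $L'$ with first minimum $\lambda$ has
\begin{equation*}
\frac{T^2 \operatorname{area} \mathcal{R}}{\det L'} + O \left( \frac{T}{\lambda} + 1 \right)
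\end{equation*}
points in $T\mathcal{R}$, uniformly in $L'$ (see \cite[Lemma 2]{MV}). The lattice $L \cap r\Z^2$ has determinant $r^2m/\gcd(r,m)$ and first minimum at least $r$. By M\"obius inversion over $r \ll Z$, the number of coprime pairs is therefore
\begin{equation*}
\frac{3Z^2}{\pi^2} \int_{sf>0} \frac{\D x}{g_\infty(x)^2} \prod_{p \mid \Delta} \frac{p}{p+1} \cdot \frac{p^{-k_p}}{G_p(D_p)^2} + O(Z \log Z),
\end{equation*}
and $p^{-k_p} G_p(D_p)^{-2}$ is the mass of $D_p$.

The pairs counted satisfy $0 < |Q(u,v)| \leq CZ^4$ for some constant $C$. So the discs with $p^e > CZ^4$ contain none of them, and these discs have total mass $O(Z^{-4})$. There remain $O(Z^\varepsilon)$ choices of $s$ and $(D_p)_p$. We sum over these with the weight $\frac12 (1+\nu \, \theta_\infty \prod_{p \mid \Delta} \theta_p)$, and discard the $O(1)$ torsion abscissas.
\end{proof}

If $x = x(P) \in \cX(Z)$ with $P \in E_d(\Q)$, we call orbit of $x$ the set of the $x(P+R)$ with $R \in E_d(\Q)[2]$. It is contained in $\cX(Z)$, and it has exactly $\# E(\Q)[2]$ elements because $P$ has infinite order. We show next that a twist rarely comes from more than one orbit.

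\begin{lemma}
\label{Lemma Fibres}
The fibres of the map $d : \cX(Z) \to \Z$ which are not a single orbit contain in total $O(Z^{2-2/27+\varepsilon})$ elements.
\end{lemma}

\begin{proof}
For $x = v/u$ in lowest terms, write $Q(u,v) = d(x) m(x)^2$ with $m(x) \geq 1$, and let $M = Z^{2/27}$. Let $\cX_1$ be the set of $x \in \cX(Z)$ with $m(x) > M$. Let $\cX_2$ be the set of $x \in \cX(Z) \smallsetminus \cX_1$ such that $d(x) = d(x')$ for some $x' \in \cX(Z) \smallsetminus \cX_1$ outside the orbit of $x$. In any fibre, the elements outside $\cX_1 \cup \cX_2$ lie in one orbit. So a fibre with several orbits meets $\cX_1 \cup \cX_2$ and has at most four other elements. It thus suffices to bound $\# \cX_1$ and $\# \cX_2$.

Let $x \in \cX_1$. Since $u$ and $Q(u,v)/u$ are coprime, we have $m(x) = m_1m_2$ with $m_1^2 \mid u$ and $m_2^2 \mid Q(u,v)/u$. Take $n = m_2$ if $m_2 > M$, and $n = m(x)$ otherwise. Then $n^2 \mid Q(u,v)$ and $M < n \ll Z^{3/2}$. The form $Q$ has $O(n^\varepsilon)$ zeros in $\PP^1(\Z/n^2\Z)$. Each of them defines a lattice of determinant $n^2$, which contains $O(Z^2/n^2+1)$ coprime pairs of size $O(Z)$. Summing over $n$, we get
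\begin{equation*}
\# \cX_1 \ll \frac{Z^{2+\varepsilon}}{M} + Z^{3/2+\varepsilon}.
\end{equation*}

A pair $(x,x')$ as in the definition of $\cX_2$ is determined by the point $(u:v:u':v')$, which has height $O(Z)$ and lies on one of the smooth quartic surfaces
\begin{equation*}
m'^2 Q(u,v) = m^2 Q(u',v') \qquad (1 \leq m, m' \leq M).
\end{equation*}
By \cite[Theorem 10]{HB}, a smooth quartic surface has $O(Z^{16/9+\varepsilon})$ rational points of height $O(Z)$ outside its lines, uniformly in the surface. The number of lines is also uniformly bounded \cite[Appendix]{HB}, and a line which is not defined over $\Q$ has at most one rational point.

Suppose that our point lies on a line defined over $\Q$, parametrized by $\mathbf{s} \mapsto (N\mathbf{s}, N'\mathbf{s})$ with $2 \times 2$ rational matrices $N$ and $N'$. The form $m'^2 Q(N\mathbf{s}) = m^2 Q(N'\mathbf{s})$ is non-zero, because $Q(u,v) \neq 0$. If one of the matrices were singular, this form would be a multiple of a fourth power. The other matrix would then be singular with the same kernel, which is absurd. Hence $\gamma = N'N^{-1}$ is invertible, and $(\mathbf{s},w) \mapsto (\gamma \mathbf{s}, m'w/m)$ is an automorphism over $\Q$ of the genus one curve $dw^2 = Q(\mathbf{s})$, which is $E_d$. Such an automorphism has the form $P \mapsto \pm P+R$ with $R \in E_d(\Q)$. Ours preserves the locus $w = 0$, so $2R = 0$. Thus $x'$ is in the orbit of $x$, a contradiction.

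It follows that $\# \cX_2 \ll M^2 Z^{16/9+\varepsilon}$, and our choice of $M$ gives the result.
\end{proof}

We turn to the local factors, starting with the real one. For real $q$ with $0 < |q| < 1$, set
\begin{equation*}
S(q) = \sum_{n \geq 0} \frac{(-1)^n q^{n(n+1)/2}}{2n+1}, \qquad \Psi(q) = |q|^{1/6} S(q) \prod_{n \geq 1} (1-q^n).
\end{equation*}

\begin{lemma}
\label{Lemma Real}
Let $q$ be as in \eqref{kappa}, and let $q'$ be obtained from $q$ on replacing $t$ by $1/t$. Then
\begin{equation*}
\beta_\infty = \frac{\Psi(q')-\Psi(q)}{\Psi(q')+\Psi(q)} \in (-1,1),
\end{equation*}
and $\operatorname{sgn} \beta_\infty = -\operatorname{sgn} B$. For $j(E) > 1728$, the number $|\beta_\infty|$ is a continuous function of $j(E)$, which tends to $0$ as $j(E) \to 1728$ and to $1$ as $j(E) \to \infty$.
\end{lemma}

\begin{proof}
The groups $E(\R)$ and $E_{-1}(\R)$ have the same number $c$ of components, and duplication maps each component onto the neutral one. By \eqref{measure}, the set where $\pm f > 0$ therefore has mass $cK_\pm/2$, where
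\begin{equation*}
K_+ = \int_0^{\Omega_+} \kappa(y) \, \D y, \qquad K_- = \int_0^{\Omega_-} \kappa(iy) \, \D y.
\end{equation*}
By (R1), we have $\beta_\infty = (K_- - K_+)/(K_- + K_+)$. We insert in \eqref{kappa} the triple product identity
\begin{equation*}
\sin \pi z \prod_{n \geq 1} (1-q^n)(1-q^ne^{2\pi iz})(1-q^ne^{-2\pi iz}) = \sum_{n \geq 0} (-1)^n q^{n(n+1)/2} \sin (2n+1)\pi z,
\end{equation*}
and we integrate over $[0,1]$. Since $\Omega_+ = 2\pi |q/\Delta|^{1/12} \prod (1-q^n)^2$, this gives $K_+ = 8|\Delta|^{-1/6} \Psi(q)$. Changing $B$ into $-B$ replaces $\Lambda$ by $i\Lambda$ and $t$ by $1/t$, and exchanges $K_+$ and $K_-$. The formula for $\beta_\infty$ follows.

The number $-B$ is a positive multiple of the value at $\tau$ of the normalized Eisenstein series of weight $6$. This value is real and tends to $1$ as $t \to \infty$. It vanishes only on the $\mathrm{SL}_2(\Z)$-orbit of $i$, which contains $\tau$ only for $t = 1$. Using the symmetry above, we see that $-B$ has the sign of $t-1$, and that the claim on the sign of $\beta_\infty$ reduces to showing that $K_- > K_+$ when $t > 1$.

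Suppose first that $1 < t \leq 2$. Then $q$ and $q'$ have the same sign, they lie in $[-0.21, 0.05]$, and $|q| < |q'|$. For $r \neq 0$ in this interval,
\begin{equation*}
\frac{r\Psi'(r)}{\Psi(r)} = \frac16 + \frac{rS'(r)}{S(r)} - \sum_{n \geq 1} \frac{nr^n}{1-r^n}.
\end{equation*}
Both $|rS'(r)|$ and $|S(r)-1|$ are at most $|r|/3+|r|^3 < 0.08$, so the second term exceeds $-0.09$. The last sum is at most $r/(1-r)^3 < 0.06$ if $r > 0$, and at most $r/(1-r) + 2r^2/(1-r^2)^3 < 0$ if $r < 0$. Hence $\Psi(r)$ increases strictly with $|r|$ on each side of $0$, and $K_- > K_+$.

Suppose now that $t \geq 2$, so that $\Im \tau \geq 1$ and $|q| \leq e^{-2\pi}$. The infinite product in \eqref{kappa} is at most $1.004$ for real $z$. For $z = iy$ with $0 \leq y \leq 2/3$, it is at least $1-(e^{4\pi/3}+1)|q|/(1-|q|) > 0.87$. Let $C = 4\Omega_+ |q/\Delta|^{1/12}$. As $\kappa$ is even and periodic, and $\sinh \pi y \geq \pi y$, we obtain
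\begin{equation*}
\frac{K_+}{C} \leq 1.004 \int_0^{1/2} \sin \pi y \, \D y < 0.32 < 0.87 \int_0^{2/3} \pi y e^{-\pi y^2} \, \D y \leq \frac{K_-}{C}.
\end{equation*}

Finally, if $j(E) > 1728$ then $\Delta > 0$, and we may assume that $t > 1$. The map $t \mapsto j(it)$ is a homeomorphism from $[1,\infty)$ to $[1728,\infty)$, and our formula is continuous in $t$ and vanishes at $t = 1$. As $t \to \infty$, the ratio $K_+/C$ stays bounded, while \eqref{kappa} gives $\liminf K_-/C \geq \int_0^R \sinh \pi y \, \D y$ for every $R > 0$. Thus $\beta_\infty \to 1$.
\end{proof}

Next, we treat the primes of potentially multiplicative reduction. For $c \in \Z_p^\times$, we set
\begin{equation*}
I(c) = \int_{\Z_p^\times} |c-w^2|_p \, \D w.
\end{equation*}
This is a rational number in $(0,1)$, since the integrand is locally constant away from its zeros, and a neighbourhood of a zero contributes a geometric series.

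\begin{lemma}
\label{Lemma Tate}
Suppose that $n = -\ord_p j(E) \geq 1$. Then $\beta_p \neq 0$, and $|\beta_p| < 3/\sqrt{p}$ if $n = 1$ and $p$ is odd. If $E$ is the Tate curve of parameter $q$ over $\Q_p$, then
\begin{equation*}
\beta_p = \frac{1-I(1)+p^{-1/2}-\Sigma}{1+p^{-1/2}+\Sigma} \quad (n \text{ odd}), \qquad
\beta_p = \frac{2-I(1)-I(qp^{-n})-\Sigma}{2+\Sigma} \quad (n \text{ even}),
\end{equation*}
where
\begin{equation*}
\Sigma = \left( 1-\frac1p \right) \sum_{0 < i < n/2} p^{i(n-2i)/n}.
\end{equation*}
In that case, $\beta_p \to -1$ as $n \to \infty$.
\end{lemma}

\begin{proof}
By \eqref{twist}, we may assume that $E$ is a Tate curve. By (R2), the sign in the integral defining $\beta_p$ is $-1$ exactly at the abscissas $x(w)$ with $w \in \Q_p^\times$. We cut $\Q_p$ into three sets, whose masses are given by \eqref{Tate x}.

The set $|x|_p \geq 1$ has mass $1$. The part of it with sign $-1$ is covered twice by $\Z_p^\times$, so it has mass $I(1)/2$ by \eqref{measure} and \eqref{Tate w}.

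The set $0 < \ord_p x < n/2$ has mass $\Sigma$. Each of its elements is $x(w)$ for a unique $w \in \overline{\Q}_p$ with $0 < \ord_p w < n/2$. By uniqueness $w$ is fixed by the Galois group, so the sign is always $-1$.

The set $\ord_p x \geq n/2$ corresponds to $\ord_p w = n/2$. If $n$ is odd, it has mass $p^{-1/2}$ and the sign is always $1$. If $n$ is even, it has mass $1$. The part with sign $-1$ is then covered twice by $p^{n/2}\Z_p^\times$, and has mass $I(qp^{-n})/2$.

This proves the formulas, and the limit follows since $\Sigma \to \infty$. If $n$ is odd, the numerator is non-zero because $p^{1/2}$ does not lie in the field $\Q(p^{1/n})$, which has odd degree. If $n = 2$, it is positive. If $n \geq 4$ is even, then $\Sigma$ has a positive coordinate along $p^{(n-2)/n}$ in the basis $(p^{k/n})_{0 \leq k < n}$ of $\Q(p^{1/n})$, so the numerator is irrational. Lastly, for odd $p$ we have
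\begin{equation*}
I(1) = \frac{p-3}{p} + \frac{2}{p(p+1)},
\end{equation*}
so that $0 < \beta_p < 3/p + p^{-1/2} < 3/\sqrt{p}$ when $n = 1$.
\end{proof}

It remains to consider the primes of potentially good reduction.

\begin{lemma}
\label{Lemma Good}
Suppose that $j(E) \in \Z_p$. If $p = 2$, suppose also that some quadratic twist of $E$ has conductor not divisible by $8$. Then $\beta_p \neq 0$.
\end{lemma}

\begin{proof}
By \eqref{twist}, we are free to twist $E$. If $p$ is odd, Tate's algorithm \cite[IV.9]{Silverman} shows that the possible types form the pairs $(\mathrm{I}_0, \mathrm{I}_0^*)$, $(\mathrm{II}, \mathrm{IV}^*)$, $(\mathrm{III}, \mathrm{III}^*)$ and $(\mathrm{IV}, \mathrm{II}^*)$, whose members are exchanged on twisting by $p$. If $p = 2$, some twist has good or tame additive reduction, and in the second case its type is $\mathrm{IV}$ or $\mathrm{IV}^*$ by \cite[Th\'eor\`eme 2]{Kraus}. We may thus assume that the type is $\mathrm{I}_0$, $\mathrm{III}$ with $p$ odd, $\mathrm{IV}$ or $\mathrm{IV}^*$. For the type $\mathrm{I}_0$, we have $\beta_p = 1$ by (R1).

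For the type $\mathrm{III}$, take an equation $y^2 = F(x) = x^3+a_2x^2+a_4x+a_6$ with $p \mid a_2$, $\ord_p a_4 = 1$ and $p^2 \mid a_6$. The substitution $x = p^{1/2}x'$ leads to good reduction, so $g_p(x) = \max\{|x|_p, p^{-1/2}\}$. Hence $p\Z_p$ and its complement both have mass $1$. The map $z \mapsto p^{-2}F(pz)$ is an isometry of $\Z_p$, and $\ord_p F(x) = 3 \ord_p x$ outside $p\Z_p$. So in each of the two sets, $\ord_p F(x)$ is odd on a subset of mass $1/(p+1)$. By (R4), we have $\theta_p(\delta) = (\frac{-2}{p})(\frac{-1}{p})^{\ord_p \delta}$. Therefore $|\beta_p|$ equals $1$ or $(p-1)/(p+1)$.

Let $k = 1$ for the type $\mathrm{IV}$ and $k = 2$ for the type $\mathrm{IV}^*$. Tate's algorithm provides a Weierstrass equation with
\begin{equation*}
p \mid a_1, \qquad p^k \mid a_2, a_3, \qquad p^{k+1} \mid a_4, \qquad p^{2k} \mid a_6,
\end{equation*}
such that $W^2+a_3p^{-k}W-a_6p^{-2k}$ is separable modulo $p$. Let $x \in D = p^k\Z_p$. On putting $y = p^kW$ and dividing by $p^{2k}$, the equation becomes a monic quadratic in $W$, congruent to this polynomial modulo $p$. Its discriminant $p^{-2k}\psi(x)$ is thus a unit, and the unramified algebra which it defines does not depend on $x$. So $|\psi|_p = p^{-2k}$ on $D$, and the square class of $\psi$ is constant on $D$.

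We also have $p^{k+1} \mid b_4$, $p^{2k} \mid b_6$ and $p^{3k} \mid b_8$, so duplication maps $D$ into itself. As $\log g_p$ is bounded on $D$, iterating \eqref{duplication} gives $g_p = p^{-2k/3}$ on $D$. The contribution of $D$ to $\sigma_p\beta_p$ is therefore $\pm p^{k/3}$, which is irrational.

Since the reduction is potentially good, $g_p(x) = \max\{|x-r|_p, |s|_p^2\}$ for some $r, s \in \overline{\Q}_p$. From $g_p(0) = p^{-2k/3} < p^{1-k}$, we deduce that $g_p(x) = |x|_p$ outside $D$. There the integrand takes rational values, and it is locally constant away from the zeros of $\psi$. Near a zero $x_0$, the square class of $\psi(x)$ is that of $\psi'(x_0)(x-x_0)$, and near infinity it is that of $x$. These neighbourhoods thus contribute geometric series with rational sums. The contribution of the complement of $D$ is rational, and so $\beta_p \neq 0$.
\end{proof}

\section{Proofs of Theorems \ref{Theorem Rank}, \ref{Theorem Count}, \ref{Theorem Bias} and \ref{Theorem Dense}}

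\begin{proof}[Proof of Theorem \ref{Theorem Count}]
Take $Z = Y^2$. By \eqref{image} and Lemma \ref{Lemma Fibres},
\begin{equation*}
\# \{ d \in \cH(Y), \ \omega(E_d) = \nu \} = \frac{\# \{ x \in \cX(Z), \ \omega(E_{d(x)}) = \nu \}}{\# E(\Q)[2]} + O(Y^{4-4/27+\varepsilon}).
\end{equation*}
Since $4/27 > 1/7$, the result follows from Lemma \ref{Lemma X}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem Rank}]
For $d \in \cH(Y)$ the group $E_d(\Q)$ is infinite, so $L(E_d,1) = 0$ by Kolyvagin's theorem \cite{Kolyvagin} and modularity \cite{BCDT}. The functional equation then gives
\begin{equation*}
\rank_{\an} E_d(\Q) \geq \frac{3+\omega(E_d)}{2},
\end{equation*}
and the Parity Conjecture gives the same bound for $\rank E_d(\Q)$. By Theorem \ref{Theorem Count}, the mean of $\omega(E_d)$ over $\cH(Y)$ tends to $\beta_E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem Bias}]
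Lemmas \ref{Lemma Tate} and \ref{Lemma Good} show that $\beta_p \neq 0$ for every odd prime $p$. If $B \neq 0$, then $\beta_\infty \neq 0$ by Lemma \ref{Lemma Real}, so $\beta_E$ vanishes if and only if $\beta_2$ does. If $B = 0$, that is if $j(E) = 1728$, then $f$ is odd, $g_2$ is even and $E_{-\delta} \simeq E_\delta$. Since $(-1,-1)_2 = -1$, the integrand defining $\beta_2$ is an odd function, and $\beta_2 = \beta_E = 0$. The last assertion now follows from Lemmas \ref{Lemma Tate} and \ref{Lemma Good} with $p = 2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem Dense}]
Let $k \geq 0$ and let $a \geq 1$ be coprime to $6 \cdot 5^k$. Put $s = a/5^k$ and $b = a^2+1728 \cdot 5^{2k}$. We take for $E$ the curve
\begin{equation*}
y^2+xy = x^3 - \frac{36}{s^2} x - \frac1{s^2}.
\end{equation*}
Its invariant is $j = s^2+1728$, and this equation has $c_4 = -c_6 = j/s^2$ and discriminant $j^2/s^6$. As $c_6 < 0$, any short Weierstrass equation of $E$ has $B > 0$, so $\beta_\infty < 0$ by Lemma \ref{Lemma Real}. The reduction is good at the primes not dividing $5^kab$, which include $2$ and $3$, so $\beta_p = 1$ there.

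If $p \mid a$, the twist $E_s$ has an equation with $c_4 = j$, $c_6 = -js$ and discriminant $j^2$, so it has good reduction. By \eqref{twist}, we get $\beta_p = (\frac{-1}{p})^{\ord_p a}$.

If $p \mid b$, then $-3$ is a square modulo $p$, because $b = a^2+3(24 \cdot 5^k)^2$ and the two terms are coprime. The reduction is potentially good, and the valuation of the discriminant of $E_\delta$ is congruent to $2\ord_p b + 6\ord_p \delta$ modulo $12$. By (R3), we have $\omega_p(E_\delta) = (\frac{-1}{p})^{\ord_p b + \ord_p \delta}$. Hence $\theta_p$ is constant and $\beta_p = (\frac{-1}{p})^{\ord_p b}$.

Since $b \equiv 1 \pmod 4$, multiplying these values gives
\begin{equation*}
\beta_E = -\left( \frac{-1}{a} \right) |\beta_\infty| \quad (k = 0), \qquad
\beta_E = -\left( \frac{-1}{a} \right) |\beta_\infty| \, \beta_5 \quad (k \geq 1).
\end{equation*}
By \eqref{twist} and Hilbert reciprocity, $\beta_E$ is unchanged by quadratic twists, so it is the same for all curves with this invariant $j$. The case $k = 0$ and Lemma \ref{Lemma Real} thus prove the assertion about $j(E) = a^2+1728$.

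If $k \geq 1$, the equation reduces modulo $5$ to $y^2+xy = x^3$. So $E$ is a Tate curve over $\Q_5$, with $n = 2k$, and $\beta_5 \to -1$ as $k \to \infty$ by Lemma \ref{Lemma Tate}. Let $\alpha \in (0,1)$. By Lemma \ref{Lemma Real}, there is $s_0 > 0$ such that $|\beta_\infty| \to \alpha$ as $j \to s_0^2+1728$. Fix a sign, and choose for each $k$ an integer $a \equiv \pm 1 \pmod{60}$ in such a way that $a/5^k \to s_0$. Then $\beta_E \to \pm \alpha$, which proves the density.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Corollary}]
Choose $\iota \in \{1,2\}$ with $(-1)^\iota \beta_E < 0$. By Theorem \ref{Theorem Count}, the proportion of $d \in \cH(Y)$ with $\omega(E_d) = (-1)^\iota$ tends to $(1-|\beta_E|)/2 < 1/2$. A twist of analytic rank $\iota$ has this root number. So does a twist of $\ell^\infty$-Selmer corank $\iota$, by the $\ell$-parity theorem \cite[Theorem 1.4]{DD}. This proves (1).

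If Conjecture \ref{Conjecture LB} holds, then a proportion at least $|\beta_E|/2+o(1)$ of the twists have algebraic rank $\iota$ and root number $-(-1)^\iota$. For each of them and for every $\ell$, the $\ell^\infty$-Selmer corank differs from the algebraic rank, so $\Sha(E_d)[\ell^\infty]$ is infinite. This proves (2).
\end{proof}

\end{document}
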